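\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hdc}{\mathbb H^2_\CC}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\quat}[2]{\big(\frac{#1,\;#2}{\QQ}\big)}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
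\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary classification of the $\RR$-Fuchsian\\
subgroups of Picard modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an imaginary quadratic field $K$, we give a short proof of the
classification, due to Parkkonen and Paulin, of the maximal
nonelementary $\RR$-Fuchsian subgroups of $\PU(1,2;\OO_K)$, and of their
formula for the associated quaternion algebras. The totally real subspace
attached to such a group is spanned by the orbit of one vector of $K^3$,
and the algebra is read off from an orthogonal basis. The same method
shows that every indefinite quaternion algebra over $\QQ$ occurs, for
every $K$.
\end{abstract}

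\section{Introduction}

Let $h(z)=|z_1|^2-\Re(z_0\ov{z_2})$ be the Hermitian form on $\CC^3$ whose
matrix $J$ is antidiagonal with entries $-\frac12,1,-\frac12$, and let
$\PU(1,2)$ be its projective unitary group. Let $K\subset\CC$ be an
imaginary quadratic field. We write $\OO_K$, $D_K$, $\Tr$ and $N$ for its
ring of integers, discriminant, trace and norm. The elements of
$\PU(1,2)$ having a representative in $\GL_3(\OO_K)$ form the {\em Picard
modular group} $\Ga_K$, and those having one in $\GL_3(K)$ form a group
$\PU(1,2;K)$. A subgroup of $\Ga_K$ is {\em $\RR$-Fuchsian} if it lies in a
conjugate of $\PO(1,2)$, that is, if it preserves a totally real totally
geodesic plane of the complex hyperbolic plane.

The subgroups of $\Ga_K$ preserving a complex geodesic were described in
\cite{CS,MT,PP1}, on the model of the Fuchsian subgroups of Bianchi groups
\cite[\S 9.6]{MR}. The $\RR$-Fuchsian ones were classified by Parkkonen
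and Paulin \cite{PP2}. In this paper, we give a simpler proof of the three
main statements of \cite{PP2}, which we now recall. Let
$$
\AHI=\{Y\in\Mat_3(\CC)\;:\;Y^*JY=J,\;\;Y\ov Y=I\},\qquad
\AHI(\QQ)=\AHI\cap\Mat_3(K).
$$
The group $\PU(1,2)$ acts on the projective classes of elements of $\AHI$
by $[X]\cdot[Y]=[XY\ov X^{\,-1}]$. For $\Delta\in K^\times$, let
$\Ga_{K,\Delta}$ be the stabiliser in $\Ga_K$ of the class of
$$
Y_\Delta=\begin{pmatrix}0&0&1/\ov\Delta\\0&1&0\\ \Delta&0&0\end{pmatrix}
\in\AHI(\QQ).
$$

\begin{theo}[{\cite[Theo.~1.1]{PP2}}]\label{th:class}
For every $Y\in\AHI(\QQ)$, the stabiliser of $[Y]$ in $\Ga_K$ is a maximal
nonelementary $\RR$-Fuchsian subgroup, and it is arithmetic. Each maximal
nonelementary $\RR$-Fuchsian subgroup of $\Ga_K$ is such a stabiliser, and
has a conjugate under $\PU(1,2;K)$ which is commensurable with
$\Ga_{K,\Delta}$ for some $\Delta\in\OO_K-\{0\}$.
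\end{theo}

Let $A$ be a quaternion algebra over $\QQ$ which is {\em indefinite},
meaning that $A_\RR=A\otimes_\QQ\RR$ is isomorphic to $\Mat_2(\RR)$. A
superscript $1$ denotes the elements of reduced norm $1$. A subgroup $\Ga$
of a conjugate $G$ of $\PO(1,2)$ {\em arises from} $A$ if there is a Lie
group morphism $\varphi$ from $A_\RR^1$ onto the identity
component\footnote{This is how the epimorphism in the definition of
\cite{PP2} has to be understood, since $A^1_\RR\simeq\SL_2(\RR)$ is
connected.} of $G$, with kernel $\{\pm1\}$, such that $\varphi(\OO^1)$ is
commensurable with $\Ga$ for every order $\OO$ of $A$. Such a group is in
particular an arithmetic lattice of $G$.

\begin{theo}[{\cite[Theo.~1.2]{PP2}}]\label{th:main}
Let $\Delta\in\OO_K-\{0\}$. If $\Tr\Delta\neq0$, then $\Ga_{K,\Delta}$
arises from $\quat{2\Tr\Delta}{N(\Delta)|D_K|}$. If $\Tr\Delta=0$, then it
arises from $\Mat_2(\QQ)$.
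\end{theo}

An {\em $\RR$-circle}, that is, the boundary of a totally real totally
geodesic plane, is called {\em $K$-arithmetic} when some orbit of its
stabiliser in $\Ga_K$ is dense in it.

\begin{coro}[{\cite[Coro.~1.3]{PP2}}]\label{co:circles}
The $K$-arithmetic $\RR$-circles fall into infinitely many orbits under
$\Ga_K$.
\end{coro}

In \cite{PP2}, the rationality of $[Y]$ is obtained from Zariski density
and the action of $\operatorname{Gal}(\CC|\QQ)$, and the arithmeticity from
the Borel--Harish-Chandra theorem. The reduction to $Y_\Delta$ uses the
Heisenberg geometry of $\RR$-circles, and the algebra is found through the
correspondence between ternary quadratic forms and quaternion algebras,
including the comparison of their groups of integral points. The general
arithmeticity theorems for totally geodesic subspaces
(\cite[Prop.~15.2.2]{BC}, and recently \cite[Theo.~4.5]{BBS}) also go
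through Zariski closures.

Our proof uses no theory of algebraic groups. Its starting point is that a
hyperbolic element of $\SO(1,2)$ has $1$ as a simple eigenvalue, and that
the orbit of a corresponding eigenvector spans the invariant totally real
subspace (Lemma \ref{le:orbit}). This gives both the uniqueness and the
rationality of this subspace. One choice of basis of $K^3$ then produces
$\Delta$, and another one gives the arithmeticity and the quaternion algebra
at the same time. Apart from linear algebra and the first properties of
Fuchsian groups, the three statements above need only the classical fact on
which the definition of arithmetic Fuchsian groups rests (see
\cite[Chap.~IV, Theo.~1.1]{Vig} or \cite[\S 8.1]{MR}):
\begin{quote}
$(\ast)$\quad If $\OO$ is an order in an indefinite quaternion algebra $A$
over $\QQ$, then $\OO^1$ is a lattice in $A_\RR^1\simeq\SL_2(\RR)$.
\end{quote}
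We end the paper with a complement to \cite{PP2}: for every $K$, the classes
of groups in Theorem \ref{th:class} correspond bijectively to all the
indefinite quaternion algebras over $\QQ$ (Proposition \ref{pr:all}).

Several of the ideas below have been used before. Building a rational
structure from a simple eigenvector is an old device of representation
theory; compare the results on fields of definition in \cite{CG}, and the use
of the eigenvalue $1$ for lattices of the second type in
\cite[Prop.~3.1]{DMPV}. Proposition \ref{pr:normal} is a linear version of
the step of \cite[Prop.~4.2]{PP2} which moves the center of an $\RR$-circle
to the origin. The action by conjugation on pure quaternions is classical,
and also underlies \cite[\S 5]{PP2}. Stabilisers of integral antiunitary
involutions are compared with integral orthogonal groups for instance in
\cite[Theo.~4.10]{HR}. Finally, \cite{BBS} reports a classification of the
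totally geodesic subspaces of arithmetic complex hyperbolic manifolds in the
thesis of Cajumi, which we have not consulted.

\section{The complex hyperbolic plane and its $\RR$-planes}
\label{sec:planes}

In this section, we fix the notation; see \cite{Gol} for background. Let
$\langle z,w\rangle=w^*Jz$. The complex hyperbolic plane $\hdc$ and its
boundary $\partial_\infty\hdc$ are the subsets $\{h<0\}$ and $\{h=0\}$ of
$\PP_2(\CC)$.

A {\em real form} (or maximal totally real subspace) is a real subspace $V$
such that $\CC^3=V\oplus iV$ and $\langle\cdot,\cdot\rangle$ is real on $V$.
Equivalently, $V$ is the fixed set of an antilinear involution $\sigma$ with
$\langle\sigma z,\sigma w\rangle=\langle w,z\rangle$. These involutions are
the maps $\sigma:z\mapsto Y\ov z$ with $Y\in\AHI$, and we write $V=V_Y$. For
instance, the real form of $Y_\Delta$ is
$$
V_\Delta=\{(z,x,\Delta\ov z)\;:\;z\in\CC,\;x\in\RR\}.
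$$
The image of $V_Y$ in $\PP_2(\CC)$ meets $\hdc$ in a totally real totally
geodesic plane, or {\em $\RR$-plane}, and $\partial_\infty\hdc$ in an
$\RR$-circle. The plane, the circle and the class $[Y]$ determine each other.

Let $\SO(V)=\{g\in\SU(1,2):gV=V\}$. By restriction, this is the special
orthogonal group of the Lorentzian space $(V,h)$. It projects isomorphically
onto a subgroup $G_V$ of $\PU(1,2)$, and the groups $G_V$ are the conjugates
of $\PO(1,2)$. For $X\in\Un(1,2)$ we have $XV_Y=V_{XY\ov X^{-1}}$, and in
particular $\zeta V_Y=V_{\zeta^2Y}$ for $\zeta\in\Un(1)$. Hence $[X]$ fixes
$[Y]$ if and only if some $\zeta X$ preserves $V_Y$, in which case one of
$\pm\zeta X$ has determinant $1$. The stabiliser of $[Y]$ is therefore
$G_{V_Y}$. We set
$$
\Ga_V=G_V\cap\Ga_K\qquad\text{and}\qquad\La_V=\SO(V)\cap\GL_3(\OO_K),
$$
so that $\Ga_{\zeta V}=\Ga_V$ and $\Ga_{K,\Delta}=\Ga_{V_\Delta}$.

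We say that $V=V_Y$ is {\em rational} if $Y\in\AHI(\QQ)$. This holds if and
only if $V$ is spanned by vectors of $K^3$. Indeed, if the columns of
$B\in\Mat_3(K)$ form a basis of $V$, then $Y=B\ov B^{\,-1}$. Conversely, if
$Y\in\AHI(\QQ)$, then the $\QQ$-linear involution $\sigma$ of $K^3$ has the
eigenspace decomposition
\begin{equation}\label{eq:W}
K^3=W\oplus\sqrt{D_K}\,W,\qquad\text{where } W=V\cap K^3,
\end{equation}
so that a $\QQ$-basis of $W$ is a $K$-basis of $K^3$ and an $\RR$-basis of $V$.

The routine facts on commensurability that we need are the following.

\begin{lemm}\label{le:comm}
Let $V,V'$ be real forms and let $X\in\GL_3(K)$.
\begin{enumerate}
\item[(1)] The image of $\La_V$ has finite index in $\Ga_V$.
\item[(2)] The discrete group $\SO(V)\cap X\GL_3(\OO_K)X^{-1}$ is
commensurable with $\La_V$.
\item[(3)] If $XV'=V$ and $X^*JX=cJ$ with $c\in\RR$, then
$[X]\in\PU(1,2;K)$, and $[X]\Ga_{V'}[X]^{-1}$ is commensurable with $\Ga_V$.
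\end{enumerate}
\end{lemm}

\begin{proof}
(1) The lift to $\SO(V)$ of an element of $\Ga_V$ is $\lambda g$ with
$g\in\GL_3(\OO_K)$ and $\lambda^3\in\OO_K^\times$. There are finitely many
such $\lambda$, and lifts with the same $\lambda$ lie in the same coset of
$\La_V$.

(2) If $n\geq 1$ is an integer such that $nX$ and $nX^{-1}$ are integral,
then conjugation by $X^{\pm1}$ sends the principal congruence subgroup of
level $n^2$ into $\GL_3(\OO_K)$. Hence $X\GL_3(\OO_K)X^{-1}$ and
$\GL_3(\OO_K)$ are commensurable.

(3) As $c^3=|\det X|^2>0$, we have $X/\sqrt c\in\Un(1,2)$. The group in (2)
is then $X\La_{V'}X^{-1}$, and we conclude by (1).
\end{proof}

\section{The rationality of the $\RR$-Fuchsian subgroups of $\Ga_K$}
\label{sec:rational}

A discrete group of isometries of $\hdc$ is {\em nonelementary} if its limit
set has at least three points. It then has no finite orbit in
$\hdc\cup\partial_\infty\hdc$, and its subgroups of finite index are
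nonelementary. The identity component of $\SO(V)$ has index $2$ and is
isomorphic to $\PSL_2(\RR)$. Hence the lattices of $\SO(V)$ are
nonelementary, and every nonelementary subgroup of $\SO(V)$ contains a {\em
hyperbolic} element, that is, one with eigenvalues $t,1,t^{-1}$ for some
$t>1$ (see \cite[\S 2.4]{Kat}).

Our key lemma recovers the real form from the group.

\begin{lemm}\label{le:orbit}
Let $\La$ be a nonelementary discrete subgroup of $\SO(V)$, and let
$v\in\CC^3-\{0\}$ be fixed by a hyperbolic element $g$ of $\La$. Then the real
span of the orbit $\La v$ is $\zeta V$ for some $\zeta\in\Un(1)$.
\end{lemm}

\begin{proof}
The fixed space of $g$ in $\CC^3$ is a complex line, spanned by a vector of
$V$. After multiplying $v$ by an element of $\Un(1)$, we may thus assume that
$v\in V$. It remains to see that $\La$ acts irreducibly on $V$. If not, taking
an orthogonal complement if necessary, we find an invariant line
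$\ell\subset V$. If $h\leq0$ on $\ell$, then $\La$ fixes a point of
$\hdc\cup\partial_\infty\hdc$. Otherwise, $\La$ permutes the two null lines of
the plane $\ell^\perp\cap V$. Either way $\La$ has a finite orbit, a
contradiction.
\end{proof}

\begin{prop}\label{pr:rational}
Let $\Ga$ be a nonelementary subgroup of $\Ga_V$.
\begin{enumerate}
\item[(1)] If $\Ga\subset G_{V'}$, then $G_{V'}=G_V$. In particular, $\Ga_V$
is a maximal $\RR$-Fuchsian subgroup of $\Ga_K$.
\item[(2)] There exists $\zeta\in\Un(1)$ such that $\zeta V$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The lifts of $\Ga$ to $\SO(V)$ and to $\SO(V')$ differ by a morphism to
the cube roots of unity, hence agree on a subgroup of index at most $3$. Lemma
\ref{le:orbit}, applied to this common lift, shows that $V'=\zeta V$ for some
$\zeta\in\Un(1)$.

(2) The group $\La_V$ is nonelementary by Lemma \ref{le:comm}~(1). Let
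$g\in\La_V$ be hyperbolic. The matrix $g-I$ is singular with entries in $K$,
so $g$ fixes some $v\in K^3-\{0\}$. The orbit $\La_Vv$ lies in $K^3$, and it
spans some $\zeta V$ by Lemma \ref{le:orbit}.
\end{proof}

The next result puts the rational real forms in normal form.

\begin{prop}\label{pr:normal}
If $V$ is rational, then $V=XV_\Delta$ for some $\Delta\in\OO_K-\{0\}$ and
some $X\in\GL_3(K)$ such that $X^*JX$ is a real multiple of $J$.
\end{prop}

\begin{proof}
Let $\sigma$ be the involution with fixed set $V$; it preserves $K^3$. The
symmetric $\CC$-bilinear form $\langle z,\sigma w\rangle$ is nondegenerate on
$\CC^3$, so it has at most two isotropic lines in the plane $z_1=0$. Hence one
of the vectors $e=(t\sqrt{D_K},0,1)$ with $t\in\{0,1,2\}$ satisfies
$\langle e,\sigma e\rangle\neq0$. Note that $h(e)=h(\sigma e)=0$.

The plane spanned by $e$ and $\sigma e$ is nondegenerate, $\sigma$-invariant
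and defined over $K$, and so is its orthogonal line. If $u\in K^3$ spans this
line, then one of $u+\sigma u$ and $\sqrt{D_K}\,(u-\sigma u)$ is a nonzero
vector $m\in V\cap K^3$ spanning it. Let
$$
\Delta=-\frac{2\,\langle\sigma e,e\rangle}{h(m)}\in K^\times .
$$
Multiplying $e$ by a positive integer, we may assume that $\Delta\in\OO_K$. Let
$X$ be the matrix with columns $e$, $m$, $\Delta^{-1}\sigma e$. Their Gram matrix
$X^*JX$ is $h(m)J$, by the choice of $\Delta$. For $z\in\CC$ and $x\in\RR$, the
vector
$$
X(z,x,\Delta\ov z)=ze+\sigma(ze)+xm
$$
is fixed by $\sigma$. Thus $XV_\Delta\subset V$, with equality by dimension.
\end{proof}

\section{Quaternion algebras, orthogonal bases and $\RR$-Fuchsian subgroups}
\label{sec:quat}

For $a,b\in\QQ^\times$, the algebra $A=\quat ab$ has a basis $1,\bi,\bj,\bk$
with $\bi^2=a$, $\bj^2=b$ and $\bk=\bi\bj=-\bj\bi$. It is indefinite unless
$a,b<0$, and it is isomorphic to $\Mat_2(\QQ)$ if $b$ is a square. Let $A_0$ be
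the $\QQ$-span of $\bi,\bj,\bk$.

\begin{prop}\label{pr:quat}
Let $(v_0,v_1,v_2)$ be an orthogonal basis of $K^3$, with real span $V$. Then
$\Ga_V$ arises from $A=\quat ab$, where
$$
a=-\frac{h(v_1)}{h(v_0)}\qquad\text{and}\qquad b=-\frac{h(v_2)}{h(v_1)}\,.
$$
\end{prop}

\begin{proof}
Since $h$ is indefinite, so is $A$. Let $\iota:A_0\otimes\RR\to V$ be the linear
isomorphism sending $\bj,\bk,b\,\bi$ to $v_0,v_1,v_2$. For
$x=x_0\,\bj+x_1\bk+x_2\,b\,\bi$, we have
\begin{equation}\label{eq:square}
x^2=b\,(x_0^2-a\,x_1^2+ab\,x_2^2)=\frac b{h(v_0)}\,h(\iota x).
\end{equation}
The conjugations $x\mapsto uxu^{-1}$ preserve $A_0\otimes\RR$ and the scalar
$x^2$. Through $\iota$, they define a morphism $\varphi$ from the connected group
$A^1_\RR\simeq\SL_2(\RR)$ to $\SO(V)\simeq G_V$. Its kernel is the center
$\{\pm1\}$, so its image is the identity component, both groups having dimension
$3$.

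Let $\OO$ be an order of $A$. Then $\iota(\OO\cap A_0)=X\ZZ^3$ for some
$X\in\GL_3(K)$, and $\varphi(\OO^1)$ preserves this $\ZZ$-module. Therefore
$$
\varphi(\OO^1)\subset\SO(V)\cap X\GL_3(\OO_K)X^{-1}.
$$
The left hand side is a lattice of $\SO(V)$ by $(\ast)$ and the right hand side is
discrete, so the index is finite. We conclude by Lemma \ref{le:comm} (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
Let $Y\in\AHI(\QQ)$ and $V=V_Y$. The rational quadratic space $(V\cap K^3,h)$ has
an orthogonal basis, to which Proposition \ref{pr:quat} applies by Equation
\eqref{eq:W}. Hence the stabiliser $\Ga_V$ of $[Y]$ is an arithmetic lattice of
$G_V$. It is therefore nonelementary, and it is maximal by Proposition
\ref{pr:rational}~(1).

Conversely, a maximal nonelementary $\RR$-Fuchsian subgroup is equal to some
$\Ga_V$, and we may take $V$ rational by Proposition \ref{pr:rational}~(2). The
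last claim follows from Proposition \ref{pr:normal} and Lemma \ref{le:comm}~(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The vectors $w(z)=(z,0,\Delta\ov z)$ of $V_\Delta$ satisfy
$\langle w(z),w(z')\rangle=-\Re(\ov\Delta\,zz')$. Let $z\in K$ be such that
$a=\Re(\ov\Delta\,z^2)$ is nonzero. Then
$$
v_0=(0,1,0),\qquad v_1=w(z),\qquad v_2=w\big(\sqrt{D_K}\,\Delta\,\ov z\big)
$$
are pairwise orthogonal vectors of $V_\Delta\cap K^3$, on which $h$ takes the values
$1$, $-a$ and $a\,N(\Delta)|D_K|$. By Proposition \ref{pr:quat}, the group
$\Ga_{K,\Delta}$ arises from $\quat{a}{N(\Delta)|D_K|}$.

If $\Tr\Delta\neq0$, we take $z=2$, which gives $a=2\Tr\Delta$. If $\Tr\Delta=0$, we
take $z=1+\Delta$, which gives $a=2N(\Delta)\neq0$. In this case $N(\Delta)|D_K|$ is
the square of the rational number $\sqrt{D_K}\,\Delta$, and the algebra is
$\Mat_2(\QQ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:circles}]
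A lattice of $G_V$ acts minimally on the $\RR$-circle of $V$. Hence, for every integer
$n\geq1$, the $\RR$-circle $C_n$ of $Y_n$ is $K$-arithmetic. Assume that
$[X]C_n=C_m$ with $[X]\in\Ga_K$ and $X\in\GL_3(\OO_K)$. Then
$XY_n\ov X^{\,-1}=\lambda Y_m$ for some $\lambda\in K^\times$, and $|\lambda|=1$ by
taking determinants. The entries of the two sides generate the fractional ideals
$\frac1n\OO_K$ and $\frac\lambda m\OO_K$ respectively. Thus $\lambda n/m$ is a unit,
and $n=m$.
\end{proof}

We conclude by determining which algebras occur. This complement, which is not used
above, needs two more classical results. By Meyer's theorem, a nondegenerate indefinite
quadratic form in four variables over $\QQ$ represents every nonzero rational number
\cite[Chap.~IV, \S 3.2]{Ser}. And the isomorphism class of the quaternion algebra of an
arithmetic Fuchsian group is invariant under commensurability and under conjugation by
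isometries \cite[\S 8.4]{MR}.

\begin{prop}\label{pr:all}
For every indefinite quaternion algebra $A$ over $\QQ$, some maximal nonelementary
$\RR$-Fuchsian subgroup of $\Ga_K$ arises from $A$. Two such subgroups are commensurable
up to conjugacy in $\PU(1,2)$ if and only if their algebras are isomorphic, and the
conjugating element may then be taken in $\PU(1,2;K)$.
\end{prop}

\begin{proof}
Write $A=\quat ab$ with $b>0$, and let $v_0=(-b,0,1)$, so that $h(v_0)=b$. On
$v_0^\perp\cap K^3$, the form $h$ is a nondegenerate indefinite quadratic form in four
rational variables. Hence this space contains a vector $v_1$ with $h(v_1)=-ab$. Let
$v_2\in K^3$ be orthogonal to $v_0$ and $v_1$, scaled so that
$\det(v_0,v_1,v_2)=2ab^2$. As $\det J=-\frac14$, we have
$h(v_0)h(v_1)h(v_2)=-a^2b^4$, that is, $h(v_2)=ab^2$. The first claim follows from
Proposition \ref{pr:quat}.

Let $V,V'$ be rational real forms, with algebras $A,A'$ given by Proposition
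\ref{pr:quat}. An isomorphism $A'\to A$ sends $A'_0$ to $A_0$ and preserves squares. By
Equation \eqref{eq:square}, it induces a $\QQ$-linear bijection
$V'\cap K^3\to V\cap K^3$ which multiplies $h$ by a constant. Its $K$-linear extension
$X$ satisfies the assumptions of Lemma \ref{le:comm}~(3), which gives the required
conjugation in $\PU(1,2;K)$. Conversely, if $\gamma\in\PU(1,2)$ and
$\gamma\Ga_{V'}\gamma^{-1}$ is commensurable with $\Ga_V$, then these two groups have the
same limit set. Hence $\gamma$ maps the $\RR$-plane of $V'$ isometrically to that of $V$,
and $A'\simeq A$.
\end{proof}

Since the division algebras give uniform lattices, every $\Ga_K$ contains infinitely
many wide commensurability classes of uniform maximal $\RR$-Fuchsian subgroups, as stated
in \cite[Coro.~5.4]{PP2}. The argument given there uses positive integers $\Delta$ and
primes that are inert in $\QQ(\sqrt{|D_K|})$. It does not apply to $K=\QQ(i)$, for which
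all these $\Delta$ give $\Mat_2(\QQ)$, and Proposition \ref{pr:all} supplies this case
as well.

\end{document}
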